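# Tori are dense among equivariant harmonic maps into compact symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burstall and Kilian showed that equivariant harmonic maps are those generated by degree one potentials, and solved the period problem for the target $S^2$. We prove that, for every symmetric space of compact type, the potentials generating full harmonic tori are dense among degree one potentials, even when the conformal class of the torus is prescribed. In rank at least two, the potentials generating full minimal tori are dense among the conformal ones.

## 1. Results

Let $N=G/K$ be a symmetric space of compact type. Here $G$ is compact, connected and semisimple, with involution $\tau$ and decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$, and $\mathfrak k$ contains no nonzero ideal of $\mathfrak g$. The metric comes from a $G$- and $\tau$-invariant inner product, which we extend complex bilinearly. Put
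$$n=\dim N,\qquad r=\operatorname{rank}G,\qquad d=\operatorname{rank}N.$$

Let $\Lambda$ be the space of *degree one potentials* $\xi=\lambda^{-1}\xi_{-1}+\xi_0+\lambda\xi_1$. With $\lambda=e^{-i\theta}$ and $\xi_{\mp1}=\frac12(X\mp iY)$, these are
$$\xi(\theta)=M+X\cos\theta+Y\sin\theta,\qquad M\in\mathfrak k,\quad X,Y\in\mathfrak p.\tag{1}$$
The Iwasawa decomposition of $\exp(z\xi)$, evaluated at $\lambda=1$, gives a harmonic map $\varphi_\xi:\mathbb C\to N$ of the form
$$\varphi_\xi(x+iy)=\exp(x(M+X))\,\psi(y),\qquad \psi(0)=eK,\quad\psi'(0)=Y.$$
It is weakly conformal exactly when $\xi$ lies in $\Lambda_c=\{\langle\xi_{-1},\xi_{-1}\rangle=0\}$.

Let $f_1,\dots,f_r$ be homogeneous generators of the invariant polynomials on $\mathfrak g$. The *spectral invariant* $S(\xi)$ is the list of all coefficients of the trigonometric polynomials $f_j(\xi(\theta))$. A map is *full* if its image lies in no proper complete totally geodesic submanifold.

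### Previous results

Burstall and Kilian [BK] proved that every $\mathbb R$-equivariant harmonic map is some $\varphi_\xi$, up to the action of $G$. For $N=S^2$ they showed that every such map is periodic, and obtained the equivariant tori. Dorfmeister and Wang [DW] extended the description by potentials to noncompact groups and constructed cylinders and Möbius strips.

The closing problem has been studied for particular targets.

- Equivariant tori in $S^3$ are described in [HL, KSS, CO], and equivariant minimal tori in $S^4$ in [FP].
- Minimal tori of arbitrarily large spectral genus exist in $S^3$ [C] and in $\mathbb CP^2$ [CM].
- Tori are dense among finite type constant mean curvature planes in $S^3$ [CS].
- Zeng [Z] recently proved density for the closing of one period of equivariant minimal Lagrangian surfaces in $S^2\times S^2$.

I know of no earlier density theorem for a general symmetric space.

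### The new result

**Theorem 1.** Let $N$ be any symmetric space of compact type.

**(A)** Let $\operatorname{Im}\sigma>0$, and let $\mathcal U\subset\Lambda$ be open and nonempty. There are $c,\ell_0>0$ such that, for every real $\ell\ge\ell_0$, the set $\mathcal U$ contains at least $c\,\ell^{\,n+r}$ potentials with pairwise different spectral invariants for which $\varphi_\xi$ is full and has the periods $\ell$ and $\ell\sigma$.

**(B)** If $n\ge3$, then $\varphi_\xi$ has no nonzero period for almost every $\xi\in\Lambda$.

**(C)** If $d\ge2$, the potentials for which $\varphi_\xi$ is a full, doubly periodic minimal immersion are dense in $\Lambda_c$. They give infinitely many full minimal tori in $N$, no two of which are congruent, even after passing to coverings.

Part (A) strengthens the characterisation in [BK]: every equivariant harmonic map is a $C^\infty_{\rm loc}$ limit of full equivariant harmonic tori of any prescribed conformal type. Part (B) shows that the statement "every equivariant harmonic map is periodic" holds only in dimension two.

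Part (A) does not extend to all $k$-symmetric spaces. If $S^2$ is regarded as $3$-symmetric, the nonconstant equivariant primitive maps are Möbius transforms of exponentials, and none is doubly periodic. I do not prove (C) in rank one; it is false for $S^2$.

### Method and credits

We prove that the underlying integrable system has a nondegenerate frequency map. For spheres this is a Neumann system [U] with repeated eigenvalues [DH]. For distinct eigenvalues, nondegeneracy near hyperbolic critical values is due to Knörrer [Kn].

Lax representations like Lemma 1 are well known [RS, BFPP, Sa], and Lemma 2 is a variant of Bolsinov's completeness argument [B]. Actions as contour integrals go back to [FM], and formula (8) is analogous to the finite-gap equations of [KMMZ]. Computing at a nodal spectral curve and then continuing analytically follows the strategy of [EKT, C, HK]. The main new steps are the Hessian formula (13) and the proof, without classification, that it is nondegenerate.

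### Notation and standard facts

Subscripts $\mathfrak k,\mathfrak p$ denote components. Let $\mathfrak a\subset\mathfrak p$ be maximal abelian, with centraliser $\mathfrak l=\mathfrak m\oplus\mathfrak a$, where $\mathfrak m\subset\mathfrak k$. Let $\mathfrak t_0\subset\mathfrak m$ be maximal abelian, and put $\mathfrak t=\mathfrak t_0\oplus\mathfrak a$ and $T=\exp\mathfrak t$.

Roots $\alpha\in\Phi$ are vectors of $\mathfrak t$, and $Z\in\mathfrak t$ acts on $\mathfrak g_\alpha$ by $i\alpha(Z)=i\langle\alpha,Z\rangle$. Put $\Phi_0=\Phi\cap\mathfrak t_0$ and $\alpha^*=-\tau\alpha$. The nonzero vectors $\alpha_{\mathfrak p}$ form the restricted root system, which spans $\mathfrak a$.

We use the following facts.

- At a regular element of $\mathfrak g^{\mathbb C}$, the gradients $\nabla f_j$ form a basis of the centraliser. In a complex reductive Lie algebra, the nonregular elements have codimension at least $3$ [K].
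- Let $\Delta(Z)$ be the coefficient of $t^{\dim\mathfrak l}$ in $\det(t-\operatorname{ad}Z)$. For $Z\in\mathfrak p^{\mathbb C}$, we have $\Delta(Z)\neq0$ exactly when $Z$ is $K^{\mathbb C}$-conjugate to an element of $\mathfrak a^{\mathbb C}$ with centraliser $\mathfrak l^{\mathbb C}$ [KR].

## 2. The Hamiltonian system

Identify $T^*N=TN=G\times_K\mathfrak p$. Given $A\in\mathfrak g$ and $(g,Y)\in G\times\mathfrak p$, write $\operatorname{Ad}_g^{-1}A=M+X$ and define $\xi$ by (1).

Let $A_N$ be the Killing field of $A$. The map $\exp(xA)\psi(y)$ is harmonic exactly when $\nabla_y\psi'=\frac12\operatorname{grad}|A_N|^2$. This is the flow of
$$H=\tfrac12(|Y|^2-|X|^2).$$
The function $P=\langle X,Y\rangle$ generates the action of $\exp(xA)$ and commutes with $H$. The joint flow through $[g,Y]$ is $(g\varphi_\xi,\partial_y(g\varphi_\xi))$. Hence
$$x+iy\text{ is a period of }\varphi_\xi\iff \mathrm{Fl}^P_x\,\mathrm{Fl}^H_y\text{ fixes }[g,Y].\tag{2}$$
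Also
$$\langle\xi(\theta),\xi(\theta)\rangle=|A|^2+P\sin2\theta+2H\sin^2\theta.\tag{3}$$
So $H$ and $P$ are functions of $S$, and $\Lambda_c=\{H=P=0\}$. The map $S$ is proper on $\Lambda$, because it determines $\int_0^{2\pi}|\xi|^2d\theta$.

**Lemma 1.** Let $\zeta\in\mathbb C$, let $f$ be a local holomorphic function of $f_1,\dots,f_r$, and put $U=\nabla f(\xi(\zeta))$. The horizontal lift of the Hamiltonian vector field of $f(\xi(\zeta))$ satisfies
$$\dot\xi(\theta)=[\xi(\theta),W(\theta)],\qquad g^{-1}\dot g=W(0),\qquad W(\theta)=\frac{\sin\zeta\,(\sin\zeta\,U_{\mathfrak p}+\sin\theta\,U_{\mathfrak k})}{\sin(\zeta-\theta)}.$$
In particular, the components of $S$ Poisson commute.

*Proof.* A horizontal displacement by $V\in\mathfrak p$ changes $M$ by $[X,V]$ and $X$ by $[M,V]$. Hamilton's equations are therefore
$$g^{-1}\dot g=\sin\zeta\,U_{\mathfrak p},\qquad\dot Y=[X,U_{\mathfrak k}]+\cos\zeta\,[M,U_{\mathfrak p}].$$
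They give
$$\dot\xi(\theta)=\sin\zeta\,[X,U_{\mathfrak p}]+\sin(\zeta+\theta)[M,U_{\mathfrak p}]+\sin\theta\,[X,U_{\mathfrak k}].$$
This equals $[\xi(\theta),W(\theta)]$, by the $\mathfrak k$- and $\mathfrak p$-parts of $[\xi(\zeta),U]=0$ and the identity $\sin\zeta\,\xi_{\mathfrak p}(\theta)-\sin\theta\,\xi_{\mathfrak p}(\zeta)=\sin(\zeta-\theta)X$. ∎

From now on $A$ ranges over an open Weyl chamber $\mathfrak t_+$; all chambers give isomorphic systems. Let $J=\operatorname{pr}_{\mathfrak t}\operatorname{Ad}_gY$ be the momentum of $T$. Since
$$f_j(\xi(0))=f_j(A),\qquad \partial_\theta f_j(\xi(\theta))|_{\theta=0}=\langle\nabla f_j(A),J\rangle,$$
both $A$ and $J$ are analytic functions of $S$.

## 3. The regular set is connected

On the sphere $\mathbb P^1$ with coordinate $\lambda^2$, let $E$ be the bundle whose local sections are the holomorphic $\mathfrak g^{\mathbb C}$-valued functions of $\lambda$ with $U(-\lambda)=\tau U(\lambda)$. Thus
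$$E=(\mathfrak k^{\mathbb C}\otimes\mathcal O)\oplus(\mathfrak p^{\mathbb C}\otimes\mathcal O(-1)),\qquad H^1(E)=0.$$
Sections of $E^*$ are such functions with simple poles allowed at $\lambda=0,\infty$. So $H^0(E^*)=\Lambda^{\mathbb C}$, and each $\xi$ defines a skew bundle map $\operatorname{ad}\xi:E\to E^*$.

Let $\mathcal C\subset\Lambda$ be the closed semialgebraic set where this map has corank greater than $r$ at some point of $\mathbb P^1$. Let $\mathcal C_1\subset\mathcal C$ be the set where $\xi(\theta)$ is nonregular for some real $\theta$. Invariant polynomials separate the orbits in $\mathfrak g$, so $\mathcal C_1$ is a union of fibres of $S$.

**Lemma 2.** The rank of $dS$ is $n+r$ outside $\mathcal C$, and at most $n+r-2$ on $\mathcal C\setminus\mathcal C_1$.

*Proof.* Let $\xi\notin\mathcal C_1$. The kernel sheaf $\mathcal Z$ of $\operatorname{ad}\xi$ is a subbundle of rank $r$, generically spanned by the $\nabla f_j(\xi)$. Put $F=E/\mathcal Z$. The complexified kernel of $dS$ consists of the sections of $E^*$ annihilating $\mathcal Z$, so it is $H^0(F^*)$.

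The induced skew map $F\to F^*$ is generically invertible. Its Pfaffian has $\delta=\deg F^*$ zeros, located exactly where the corank exceeds $r$. The map $E\to F^*$ has torsion cokernel, so $H^1(F^*)=0$. Riemann–Roch gives
$$\operatorname{rank}dS=(\dim\mathfrak g+n)-(\dim\mathfrak g-r+\delta)=n+r-\delta.$$
The zeros are symmetric under reflection in the unit circle, and none lies on it. So $\delta=0$ or $\delta\ge2$. ∎

Define
$$\Lambda'=\{\Delta(\xi_{-1})\ne0\},\qquad\Lambda^\circ=\Lambda'\setminus S^{-1}(S(\mathcal C)),\qquad\Lambda_c^\circ=\Lambda_c\cap\Lambda^\circ.$$

**Lemma 3.** The set $\Lambda^\circ$ is connected, open and of full measure. If $d\ge2$, then $\Lambda_c^\circ$ is a connected analytic manifold, open and dense in $\Lambda_c$.

*Proof.* Let $\mathcal V=\Lambda'$, or let $\mathcal V=\Lambda'\cap\Lambda_c$ with $d\geq 2$. In the second case $n\ge2d\ge4$, so the null cone in $\mathfrak p^{\mathbb C}$ is irreducible. It meets $\{\Delta\ne0\}$: take $a-ib$ with $a,b\in\mathfrak a$ orthonormal and $a$ generic. In both cases, therefore, $\mathcal V$ is a connected analytic manifold, dense in $\Lambda$ or $\Lambda_c$ respectively. It is a union of fibres of $S$.

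We first show that $\mathcal C\cap\mathcal V$ has codimension at least $2$. It suffices to prove this in the complexification $\mathcal V^{\mathbb C}$, where $\xi_{-1},\xi_0,\xi_1$ are independent.

Fix $\lambda\in\mathbb C^*$. Nonregularity of $\xi$ at $\lambda$ is a condition of codimension at least $3$. For $\Lambda'$ this holds because evaluation is a linear surjection. In the conformal case, the null pairs with a given value $Z=\lambda^{-1}\xi_{-1}+\lambda\xi_1\ne0$ form a hyperplane section of the cone, which has the expected dimension $n-2$. The locus $Z=0$ has codimension $n-1\ge3$. Taking the union over $\lambda$ leaves codimension at least $2$.

At $\lambda=0$, the kernel is given by
$$[\xi_{-1},U_{\mathfrak k}]=0,\qquad[\xi_0,U_{\mathfrak k}]+[\xi_{-1},U_{\mathfrak p}]=0.$$
Conjugate $\xi_{-1}$ into $\mathfrak a^{\mathbb C}$, so that $\mathfrak k^{\mathbb C}=\mathfrak m^{\mathbb C}\oplus[\xi_{-1},\mathfrak p^{\mathbb C}]$. The dimension of the kernel is $d$ plus the dimension of the centraliser of $\operatorname{pr}_{\mathfrak m}\xi_0$ in $\mathfrak m^{\mathbb C}$. It equals $r$ outside a set of $\xi_0$ of codimension at least $3$. The same holds at $\lambda=\infty$. This proves the claim about $\mathcal C\cap\mathcal V$.

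Since $\ker dS\subset T\mathcal V$, Lemma 2 shows that $S|_{\mathcal V}$ has constant rank $\varrho$ off $\mathcal C$, and rank at most $\varrho-2$ on $\mathcal C\setminus\mathcal C_1$. So $S(\mathcal V\cap(\mathcal C\setminus\mathcal C_1))$ is semialgebraic of dimension at most $\varrho-2$. Its preimage in $\mathcal V\setminus\mathcal C$ has codimension at least $2$.

As $\mathcal C_1$ is a union of fibres, $\mathcal V\cap S^{-1}(S(\mathcal C))$ has codimension at least $2$. It is semialgebraic, and closed because $S$ is proper. Its complement is therefore connected. ∎

For $\xi\in\Lambda^\circ$, choose $g$ with $A=\operatorname{Ad}_g\xi(0)\in\mathfrak t_+$. It is unique up to $T$, and can locally be chosen analytically in $\xi$. By Lemmas 1 and 2, the component through $[g,Y]$ of the level set of $S$ in $TN$ is a compact regular Lagrangian fibre.

The Liouville–Arnold theorem, with $A$ as a parameter, gives local analytic actions $\mathcal I\in\mathbb R^n$ and angles in $\mathbb R^n/\mathbb Z^n$. Locally, $\xi\mapsto(A,\mathcal I)$ is an analytic submersion with the same fibres as $S$. Write
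$$H=h(A,\mathcal I),\qquad \omega=\partial_{\mathcal I}h,\qquad h''=\partial^2_{\mathcal I}h.$$

The group $T$ translates the angles through the linear map $\iota:\mathfrak t\to\mathbb R^n$ given by $\iota Z=\partial_{\mathcal I}\langle Z,J\rangle$. This map sends the lattice $\Gamma=\ker\exp|_{\mathfrak t}$ into $\mathbb Z^n$, so it is locally constant. It is injective because $\mathfrak g$ acts effectively. Moreover $\partial_{\mathcal I}P=\iota A$, so (2) becomes
$$x+iy\text{ is a period of }\varphi_\xi\iff x\,\iota A+y\,\omega\in\mathbb Z^n.\tag{4}$$

Put
$$\Theta_1=\det h'',\qquad\Theta_2=\det\begin{pmatrix}h''&\omega&\iota A\\ \omega^t&0&0\\(\iota A)^t&0&0\end{pmatrix}.$$
A change $\mathcal I\mapsto C\mathcal I+c(A)$, with $C$ constant and invertible, multiplies each by a nonzero constant. Their zero sets are thus well-defined analytic subsets of $\Lambda^\circ$.

**Theorem 2.** We have $\Theta_1\ne0$ on an open subset of $\Lambda^\circ$ of full measure. If $d\ge2$, then $\Theta_2\ne0$ on an open dense subset of $\Lambda_c^\circ$.

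By Lemma 3, it suffices to find one point of nonvanishing in each case. We do this in Sections 4–6.

## 4. Actions near a flat solution

Choose $a_0\in\mathfrak a$ on which no restricted root vanishes. Put $R=\{\alpha\in\Phi:\alpha(a_0)>0\}$, so that $|R|=n-d$. For $\alpha,\beta\in R$, write $\alpha\sim\beta$ if $\alpha_{\mathfrak p}$ and $\beta_{\mathfrak p}$ are proportional. Choose $b_0\in\mathfrak a$ and $m_1\in\mathfrak t_0$ such that:

1. $\alpha(b_0)/\alpha(a_0)\ne\beta(b_0)/\beta(a_0)$ whenever $\alpha\not\sim\beta$;
2. $m_1$ is regular in $\mathfrak m$, and $\alpha(m_1)/\alpha(a_0)\ne\beta(m_1)/\beta(a_0)$ whenever $\alpha\sim\beta$ and $\alpha\ne\beta$.

Both conditions hold generically; for the second, note that distinct elements of $R$ are not proportional. Condition 1 is preserved by rescaling $b_0$ and by adding multiples of $a_0$. So when $d\ge2$, we may also require $|a_0|=|b_0|$ and $a_0\perp b_0$.

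For small $\epsilon>0$, put
$$\xi^0=\epsilon m_1+a_0\cos\theta+b_0\sin\theta,\qquad p_0=(a_0+\epsilon m_1,[e,b_0])\in\mathfrak t_+\times TN,$$
where $\mathfrak t_+$ is the chamber containing $a_0+\epsilon m_1$. If $d\ge2$, then $\xi^0\in\Lambda_c$.

Near $p_0$, define functions of $S$ by
$$a=A_{\mathfrak p},\qquad m=A_{\mathfrak k},\qquad b=J_{\mathfrak p},\qquad\mu_0(\theta)=m+a\cos\theta+b\sin\theta.$$
For $\alpha\in R$, define $\rho_\alpha>0$, $\phi_\alpha\in(0,\pi)$ and small $\varepsilon_\alpha$ by
$$\alpha(a)=\rho_\alpha\sin\phi_\alpha,\qquad\alpha(b)=-\rho_\alpha\cos\phi_\alpha,\qquad\alpha(m)=\rho_\alpha\sin\varepsilon_\alpha.$$
Then
$$\alpha(\mu_0(\theta))=\rho_\alpha\big(\sin\varepsilon_\alpha-\sin(\theta-\phi_\alpha)\big).\tag{5}$$
Modulo $2\pi$, its zeros are $\theta_\alpha=\phi_\alpha+\varepsilon_\alpha$ and $\theta_{\alpha^*}+\pi$. Its derivative at $\theta_\alpha$ is $-\nu_\alpha$, where
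$$\nu_\alpha=\rho_\alpha\cos\varepsilon_\alpha=\sqrt{\alpha(a)^2+\alpha(b)^2-\alpha(m)^2}.$$
By conditions 1 and 2, the $\theta_\alpha$ are distinct points of $(0,\pi)$. Fix small disjoint closed discs $D_\alpha$ centred at their values at $p_0$.

For $\xi$ near $\xi^0$, let $\mu(\theta)\in\mathfrak t^{\mathbb C}$ be the conjugate of $\xi(\theta)$ near $\xi^0(\theta)$. This is defined on any given compact set on which $\xi^0$ is regular. It is holomorphic in $\theta$, analytic in $S$, and real for real $\theta$. It satisfies
$$\mu(\theta+\pi)=\tau\mu(\theta),\qquad\mu(0)=A,\qquad\mu'(0)=J.\tag{6}$$

At the centre of $D_\alpha$, the Weyl stabiliser of $\xi^0$ is generated by the reflection in $\alpha$. Invariants of that reflection are therefore local holomorphic functions of the $f_j$. Consequently,

> $\alpha(\mu)^2$ and $\mu-\alpha(\mu)\alpha/|\alpha|^2$ extend holomorphically over $D_\alpha$.

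Define
$$L_\alpha(f)=-\frac1{2\pi i|\alpha|^2}\oint_{\partial D_\alpha}f(\zeta)\,\alpha(\mu(\zeta))\frac{d\zeta}{\sin^2\zeta},\qquad I_\alpha=L_\alpha(1).\tag{7}$$
The $I_\alpha$ are real-valued analytic functions of $S$ near $S(\xi^0)$.

**Lemma 4.** For $\xi$ near $\xi^0$, and $\theta$ outside the discs and their translates by $\pi\mathbb Z$,
$$\mu(\theta)=\mu_0(\theta)-\sum_{\alpha\in R}L_\alpha\!\left(\frac{\sin\theta\,(\alpha_{\mathfrak p}\sin\theta+\alpha_{\mathfrak k}\sin\zeta)}{\sin(\theta-\zeta)}\right).\tag{8}$$

*Proof.* We first continue $\mu$ to $\lambda=0$. The map $(w,\eta)\mapsto e^{\operatorname{ad}w}\eta$ on $(\mathfrak l^\perp\times\mathfrak l)^{\mathbb C}$ is locally biholomorphic at $(0,\xi^0_{-1})$. It intertwines $(\tau,-\tau)$ with $-\tau$. So on a fixed small disc about $\lambda=0$, the function $\lambda\xi$ is conjugate to a holomorphic $\eta(\lambda)\in\mathfrak l^{\mathbb C}$ with $\eta(-\lambda)=-\tau\eta(\lambda)$.

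Hence $\eta_{\mathfrak k}/\lambda$ is holomorphic. By the maximum principle it is close to $\epsilon m_1$. It can therefore be conjugated holomorphically into $\mathfrak t_0^{\mathbb C}$ within $\mathfrak m^{\mathbb C}$, without changing $\eta_{\mathfrak p}$. This continues $\mu$, with $\mu_{\mathfrak k}$ bounded and $\mu_{\mathfrak p}$ having at most a simple pole. The same holds at $\lambda=\infty$.

Both sides of (8) have this growth and the same symmetry under $\theta\mapsto\theta+\pi$. The kernel in (8) has residue $\alpha\sin^2\zeta$ at $\theta=\zeta$. By Cauchy's formula, the difference of the two sides extends over all the discs. It therefore has the form $m'+a'\cos\theta+b'\sin\theta$, with $m'\in\mathfrak t_0^{\mathbb C}$ and $a',b'\in\mathfrak a^{\mathbb C}$. By (6), its value and the $\mathfrak p$-part of its derivative vanish at $\theta=0$. So it is zero. ∎

**Lemma 5.** The Hamiltonian flow of $I_\alpha$ is $4\pi$-periodic.

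*Proof.* The flow preserves the compact level sets of $S$, so it is complete. By Lemma 1, it is given by
$$W(\theta)=\frac1{2\pi i}\oint_{\partial D_\alpha}\frac{\sin\zeta\,U_{\mathfrak p}(\zeta)+\sin\theta\,U_{\mathfrak k}(\zeta)}{\sin\zeta\,\sin(\zeta-\theta)}\,d\zeta,$$
where $U(\zeta)=-\operatorname{Ad}_u\alpha/|\alpha|^2$ if $\xi(\zeta)=\operatorname{Ad}_u\mu(\zeta)$.

Write $W^+$ for this integral inside $D_\alpha+\pi\mathbb Z$, and $W^-$ for it outside. Both continue across the boundary, and $W^+-W^-=U$ on $\partial D_\alpha$. The function $W^-$ is holomorphic at $\lambda=0,\infty$, where its values lie in $\mathfrak k^{\mathbb C}$.

Along a trajectory, solve $\dot F^\pm=F^\pm W^\pm$ in $G^{\mathbb C}$ with $F^\pm_0=e$. Then $\xi_t=\operatorname{Ad}(F_t^-)^{-1}\xi_{t=0}$, and so $U_t=\operatorname{Ad}(F_t^-)^{-1}U_0$. Differentiation gives
$$F_t^+(F_t^-)^{-1}=\exp(tU_0)\quad\text{on }\partial D_\alpha.$$

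Now $\exp(4\pi\alpha/|\alpha|^2)=e$. So $F^+_{4\pi}$ and $F^-_{4\pi}$ agree on $\partial D_\alpha$, and by symmetry on its translates. They define a holomorphic map from the $\lambda$-sphere to $G^{\mathbb C}$, which must be a constant $k$.

Evaluation at $\theta=0$ gives $k\in G$. Evaluation at $\lambda=0$ shows that $k$ lies in the identity component of $K^{\mathbb C}$. Hence $k\in K$, and the endpoint of the trajectory is $[gk,\operatorname{Ad}_k^{-1}Y]=[g,Y]$. ∎

**Lemma 6.** Near $p_0$, every analytic function of $S$ is an analytic function of $(A,b,I)$, and $\mu=\mu_0$ when $I=0$. At nearby points with $\xi\in\Lambda^\circ$, we have $(b,I)=C\mathcal I+c(A)$ with $C$ constant and invertible.

*Proof.* Let $\mathcal F$ consist of the points $(A,[\exp v,b])$ near $p_0$, with $v,b\in\mathfrak a$. It has codimension $2|R|$. On $\mathcal F$ we have $\mu=\xi=\mu_0$, and the first variation of $\mu$ is $\operatorname{pr}_{\mathfrak t}\delta\xi$. Both are entire in $\theta$, so $I_\alpha$ and $dI_\alpha$ vanish on $\mathcal F$.

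Every $\mathfrak t^\perp$-valued $\eta\in\Lambda$ is a variation at $p_0$ with $A$ fixed, because $\mathfrak t^\perp=[\mathfrak g,A]$. Let $\eta_\beta$ be its component in the real root plane of $\pm\beta$. For $\xi^0+t\eta$, second-order perturbation gives
$$\mu=\xi^0+t^2\sum_{\beta\in\Phi/\pm}\frac{\langle\eta_\beta,\eta_\beta\rangle}{2\beta(\xi^0)}\,\beta+O(t^3),\qquad I_\alpha=t^2\frac{|\eta_\alpha(\theta_\alpha)|^2}{2\nu_\alpha\sin^2\theta_\alpha}+O(t^3).$$
Take $V\ne0$ in the root plane of $\alpha$, and put
$$\eta(\theta)=(V+\tau V)+\cos(\theta-\theta_{\alpha^*})(V-\tau V).$$
On this variation, the Hessian of $I_\alpha$ is positive and those of the other $I_\beta$ vanish. So the Hessians are linearly independent.

By Lemmas 1 and 5, the $I_\alpha$ generate an analytic action of an $|R|$-dimensional torus fixing $\mathcal F$. Its representation on the normal space has finite kernel, so that space is $\mathbb C^{|R|}$ with independent weights. Averaging gives analytic coordinates $(u,z)$ in which the action is linear and $\mathcal F=\{z=0\}$. Invariant analytic functions are then analytic functions of $(u,|z_1|^2,\dots,|z_{|R|}|^2)$.

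Independence of the Hessians says that the matrix $\partial I_\alpha/\partial|z_j|^2$ is invertible. So we may use the variables $(A,b,v,I)$ instead, with $v$ regarded as a function of $u$. The group $\exp\mathfrak a$ preserves $S,A,b,I$ and moves $v$ in every direction. Functions of $S$ are therefore independent of $v$. This proves the first statement.

Since $\exp\mathfrak a$ is a torus, suitable linear coordinates of $b$ have periodic flows, as do the $I_\alpha$. Hence $C=\partial(b,I)/\partial\mathcal I$ is locally constant. It is invertible because $S$ has rank $n+r$ and factors through $(A,b,I)$. ∎

We may thus compute $\Theta_1$ and $\Theta_2$ in the variables $(b,I)$. In these variables they extend continuously to $p_0$.

## 5. The Hessian

By (3), $2H=|\mu'(0)|^2+\langle A,\mu''(0)\rangle$. Expanding (8) at $\theta=0$ gives
$$\mu'(0)=b+\sum I_\alpha\alpha_{\mathfrak k},\qquad\mu''(0)=-a+2\sum L_\alpha\Big(\frac{\alpha_{\mathfrak p}+\alpha_{\mathfrak k}\cos\zeta}{\sin\zeta}\Big).$$
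With $e_\alpha(\zeta)=(\alpha(a)+\alpha(m)\cos\zeta)/\sin\zeta$, we obtain
$$H=\tfrac12(|b|^2-|a|^2)+\tfrac12\Big|\sum I_\alpha\alpha_{\mathfrak k}\Big|^2+\sum L_\alpha(e_\alpha),\qquad P=\langle a,b\rangle+\sum\alpha(m)I_\alpha.\tag{9}$$

In the identity
$$2\alpha(\mu_0)\alpha(\mu)=\alpha(\mu_0)^2+\alpha(\mu)^2-\alpha(\mu-\mu_0)^2,$$
the first two terms on the right are holomorphic on $D_\alpha$. So for $f$ holomorphic on $D_\alpha$,
$$L_\alpha(f)=f(\theta_\alpha)I_\alpha+\frac1{4\pi i|\alpha|^2}\oint_{\partial D_\alpha}\frac{f-f(\theta_\alpha)}{\alpha(\mu_0)}\Big(\frac{\alpha(\mu-\mu_0)}{\sin\zeta}\Big)^2d\zeta.\tag{10}$$
By Lemma 6, $\mu-\mu_0=O(|I|)$ on the contours. The last term is therefore $O(|I|^2)$.

Put $\mathsf a_{\alpha\beta}=\langle\alpha_{\mathfrak p},\beta_{\mathfrak p}\rangle$ and $\mathsf m_{\alpha\beta}=\langle\alpha_{\mathfrak k},\beta_{\mathfrak k}\rangle$. Apply (10) to (8), using slightly smaller contours. On $\partial D_\alpha$ this gives
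$$\frac{\alpha(\mu-\mu_0)(\zeta)}{\sin\zeta}=-\sum_\beta I_\beta\frac{\mathsf a_{\alpha\beta}\sin\zeta+\mathsf m_{\alpha\beta}\sin\theta_\beta}{\sin(\zeta-\theta_\beta)}+O(|I|^2).\tag{11}$$

Next, $(e_\alpha-\nu_\alpha)\sin\zeta=\rho_\alpha(\sin\phi_\alpha-\sin(\zeta-\varepsilon_\alpha))$. So $e_\alpha(\theta_\alpha)=\nu_\alpha$. With $t=\zeta-\theta_\alpha$, equation (5) gives
$$\frac{e_\alpha-\nu_\alpha}{\alpha(\mu_0)}=\frac{k_\alpha(t)}{\sin\zeta},\qquad k_\alpha(t)=\frac{\cos(\phi_\alpha+t/2)}{\cos(\varepsilon_\alpha+t/2)}.$$
Write $\kappa_\alpha=k_\alpha(0)$. Substitute (11) into (10) with $f=e_\alpha$, take residues, and insert the result in (9). The derivatives of $h$ at $I=0$ are
$$h_b=b,\qquad h_\alpha=\nu_\alpha,\qquad h_{bb}=1,\qquad h_{b\alpha}=\alpha(b)\alpha_{\mathfrak p}/\nu_\alpha,$$
and, for $\alpha\ne\beta$,
$$\begin{aligned}
h_{\alpha\beta}&=\mathsf m_{\alpha\beta}+\frac{(\kappa_\alpha\sin\theta_\alpha-\kappa_\beta\sin\theta_\beta)\,\mathsf a_{\alpha\beta}+(\kappa_\alpha\sin\theta_\beta-\kappa_\beta\sin\theta_\alpha)\,\mathsf m_{\alpha\beta}}{\sin(\theta_\alpha-\theta_\beta)},\\
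h_{\alpha\alpha}&=\mathsf m_{\alpha\alpha}+\kappa_\alpha\cos\theta_\alpha\,(\mathsf a_{\alpha\alpha}-\mathsf m_{\alpha\alpha})+|\alpha|^2k_\alpha'(0)\sin\theta_\alpha.
\end{aligned}\tag{12}$$

We evaluate these explicit expressions at $p_0$ and let $\epsilon\to0$. Put $s_\alpha=\sin\phi_\alpha>0$ and $c_\alpha=\cos\phi_\alpha$. Then $\kappa_\alpha=c_\alpha+O(\epsilon^2)$ and $k'_\alpha(0)\to-s_\alpha/2$. There are three cases.

- If $\alpha\not\sim\beta$, then $\phi_\alpha\ne\phi_\beta$, and $h_{\alpha\beta}\to\cos(\phi_\alpha+\phi_\beta)\,\mathsf a_{\alpha\beta}$.
- If $\alpha\sim\beta$ and $\alpha\ne\beta$, then $\phi_\alpha=\phi_\beta$, and $\theta_\alpha-\theta_\beta$ has exact order $\epsilon$ by condition 2. So $h_{\alpha\beta}\to c_\alpha^2\mathsf a_{\alpha\beta}+s_\alpha^2\mathsf m_{\alpha\beta}$.
- On the diagonal, $h_{\alpha\alpha}\to c_\alpha^2\mathsf a_{\alpha\alpha}+s_\alpha^2\mathsf m_{\alpha\alpha}-\frac12s_\alpha^2|\alpha|^2$.

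In all three cases,
$$h_{\alpha\beta}\to c_\alpha c_\beta\,\mathsf a_{\alpha\beta}+s_\alpha s_\beta\,Q_{\alpha\beta},\qquad Q_{\alpha\beta}=\mathbf 1_{\alpha\sim\beta}\langle\alpha,\beta\rangle-\langle\alpha_{\mathfrak p},\beta_{\mathfrak p}\rangle-\tfrac12|\alpha|^2\delta_{\alpha\beta}.\tag{13}$$

Define $\varpi:\mathbb R^R\to\mathfrak a$ by $\varpi z=\sum z_\alpha\alpha_{\mathfrak p}$. On tangent vectors $(\delta b,\delta I)$, make the invertible substitution
$$v=\delta b-\sum c_\alpha\,\delta I_\alpha\,\alpha_{\mathfrak p},\qquad z_\alpha=s_\alpha\,\delta I_\alpha.$$
The limiting Hessian and differentials become
$$h''=|v|^2+z^tQz,\qquad dH=\langle b_0,v\rangle+\langle a_0,\varpi z\rangle,\qquad dP=\langle a_0,v\rangle-\langle b_0,\varpi z\rangle.\tag{14}$$

## 6. Nondegeneracy

**Lemma 7.** The matrix $Q$ is invertible, and $1+\varpi Q^{-1}\varpi^t$ is negative definite on $\mathfrak a$.

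*Proof.* Let $\Pi_\beta$ denote orthogonal projection onto $\mathbb R\beta$. For a root system $\Psi$, the operator $\sum_{\beta\in\Psi}\Pi_\beta$ is scalar on the span of each irreducible component, by Weyl invariance. Taking traces shows that this scalar is at least $2$.

For an equivalence class $B\subset R$, put $C_B=2\sum_{\beta\in B}\Pi_\beta$, acting on $\mathfrak t$. We claim that **every nonzero eigenvalue of $C_B$ is at least $2$.**

The set $\Phi_B=B\cup(-B)\cup\Phi_0$ is the intersection of $\Phi$ with a subspace, so it is a root system. We have
$$C_B=\sum_{\beta\in\Phi_B}\Pi_\beta-\sum_{\gamma\in\Phi_0}\Pi_\gamma.$$
Each irreducible component of $\Phi_0$ lies in a component of $\Phi_B$. So each $\gamma\in\Phi_0$ is an eigenvector of $C_B$, and the claim holds on $\Phi_0^\perp$.

Reflection in $\gamma\in\Phi_0$ preserves $B$. The eigenvalue of $\gamma$ is therefore
$$\sum_{\beta\in B,\ \langle\beta,\gamma\rangle>0}\frac{4\langle\beta,\gamma\rangle^2}{|\beta|^2|\gamma|^2},$$
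a possibly empty sum of positive integers.

Suppose it equals $1$. Then exactly one $\beta\in B$ pairs positively with $\gamma$, and its reflection $\beta-\gamma$ is the only one pairing negatively. But $\beta^*\in B$ also pairs negatively, so $\beta^*=\beta-\gamma$. That is, $\gamma=\beta+\tau\beta$. For $0\ne V\in\mathfrak g_\beta$, the bracket $[V,\tau V]$ is then a nonzero element of $\mathfrak g_\gamma\subset\mathfrak k^{\mathbb C}$. It is negated by $\tau$, a contradiction. This proves the claim.

Since $B^*=B$, the operator $C_B$ commutes with $\tau$. On $\mathfrak a$ it equals $q_B\Pi_B$, where $\Pi_B$ projects onto the restricted root line of $B$, and $q_B\ge2$. Weyl invariance and traces for the restricted root system give $\sum_B\Pi_B\ge1$ on $\mathfrak a$. Hence
$$\Sigma:=\sum_B\frac{q_B}{q_B-1}\,\Pi_B>1.$$

Now suppose that $Qz=\varpi^tu$ with $u\in\mathfrak a$. Put $w=\varpi z$ and $w_B=\sum_{\beta\in B}z_\beta\beta$. The equations read
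$$\tfrac12|\alpha|^2z_\alpha=\langle\alpha,w_B-w-u\rangle\qquad(\alpha\in B).\tag{15}$$
Multiplying by $2\alpha/|\alpha|^2$ and summing over $B$ gives $w_B=C_B(w_B-w-u)$. As $C_B-1$ is invertible,
$$w_B=\frac{q_B}{q_B-1}\,\Pi_B(w+u).$$
Summing over $B$ gives $w=\Sigma(w+u)$, and so $w+u=(1-\Sigma)^{-1}u$.

If $u=0$, then $w$ and all $w_B$ vanish, so $z=0$ by (15). Thus $Q$ is invertible. For general $u$, we have shown that $1+\varpi Q^{-1}\varpi^t=(1-\Sigma)^{-1}$, which is negative definite. ∎

*Proof of Theorem 2.* By (14) and Lemma 7, $\Theta_1(p_0)$ has a nonzero limit as $\epsilon\to0$.

Let $d\ge2$, and put $\Xi=\varpi Q^{-1}\varpi^t$. By the Schur complement formula, $\Theta_2(p_0)/\Theta_1(p_0)$ tends to the determinant of
$$\begin{pmatrix}|b_0|^2+\langle a_0,\Xi a_0\rangle&\langle a_0,b_0\rangle-\langle a_0,\Xi b_0\rangle\\ \langle a_0,b_0\rangle-\langle a_0,\Xi b_0\rangle&|a_0|^2+\langle b_0,\Xi b_0\rangle\end{pmatrix}.$$
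Since $|a_0|=|b_0|$ and $a_0\perp b_0$, this is the Gram matrix of $a_0,-b_0$ for the definite form $1+\Xi$. Its determinant is nonzero.

Fix a sufficiently small $\epsilon>0$. By Lemma 6 and continuity, $\Theta_1\neq0$ at all points of $\Lambda^\circ$ near $\xi^0$. If $d\ge2$, the same holds for $\Theta_2$. By Lemma 3, $\xi^0$ lies in the closure of $\Lambda^\circ$, and in that of $\Lambda_c^\circ$ when $d\ge2$. Connectedness and analyticity finish the proof. ∎

## 7. Proof of Theorem 1

**Lemma 8.** The map $\varphi_\xi$ is full for $\xi$ in an open dense subset of $\Lambda$. If $d\ge2$, the same holds in $\Lambda_c$.

*Proof.* Suppose that $M,X,Y$ generate $\mathfrak g$, and that $\varphi_\xi$ lies in a totally geodesic submanifold with Lie triple system $\mathfrak p'$ at $eK$. Covariant differentiation in $x$ shows that all $(\operatorname{ad}M)^jX$ and $(\operatorname{ad}M)^jY$ lie in $\mathfrak p'$. They generate an $\operatorname{ad}M$-invariant subalgebra of $\mathfrak p'+[\mathfrak p',\mathfrak p']$. Its sum with $\mathbb RM$ is $\mathfrak g$, so $\mathfrak p'=\mathfrak p$.

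Generating $\mathfrak g$ is a Zariski open condition. To see that it can hold, take $M+X\in\mathfrak t$ with distinct nonzero root values. Take $Y$ with a nonzero component in every $\mathfrak g_\alpha$ with $\alpha\notin\Phi_0$. The complex subalgebra generated contains these root spaces. They generate an ideal containing $\mathfrak a$, hence $\mathfrak p$, hence $\mathfrak g$.

Orthonormalising $X,Y$ in a generic triple does not change the subalgebra generated. So the condition also holds somewhere on $\Lambda_c$, and Lemma 3 gives density there. ∎

**Proof of (A).** Shrink $\mathcal U$ so that it lies in one chart of Section 3, with $\Theta_1\ne0$ and all maps full. The map
$$\Psi(A,\mathcal I)=\big(A,\ \operatorname{Re}\sigma\cdot\iota A+\operatorname{Im}\sigma\cdot\omega\big)\in\mathfrak t\times\mathbb R^n$$
is a local diffeomorphism, so its values on $\mathcal U$ contain a ball. For all large $\ell$, this ball contains at least $c\ell^{n+r}$ points of $\ell^{-1}(\Gamma\times\mathbb Z^n)$. By (4), the corresponding maps have the periods $\ell$ and $\ell\sigma$. Different values of $\Psi$ in the chart have different spectral invariants.

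**Proof of (B).** By Theorem 2, $\Lambda$ is covered, up to a null set, by countably many charts on which $\xi\mapsto(A,\omega)$ is a submersion. A nonzero period gives $x\,\iota A+y\,\omega=k\in\mathbb Z^n$.

If $y\ne0$, then $\omega\in\mathbb R\,\iota A+\mathbb Rk$. For each $A$, this confines $\omega$ to countably many planes, which form a null set as $n\ge3$. If $y=0$, then $A$ lies on one of countably many lines. This is also a null condition, because $r=1$ would force $\mathfrak g=\mathfrak{su}(2)$ and $n=2$.

**Proof of (C).** Take $\xi\in\Lambda_c^\circ$ in the open dense set where $\Theta_2\ne0$ and Lemma 8 applies. Consider the map
$$(A,\mathcal I,y,x)\longmapsto(A,\ x\,\iota A+y\,\omega,\ H,\ P).$$
At the data of $\xi$, with $(y,x)=(1,0)$, its Jacobian determinant is $\Theta_2$. So arbitrarily close to that point we can arrange
$$A\in\mathbb Q\Gamma,\qquad x\,\iota A+y\,\omega\in\mathbb Q^n,\qquad H=P=0.$$

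Lift these data to a potential near $\xi$. It is conformal, and its map is full. By (4), the map has the independent periods $\ell$ and $\ell(x+iy)$ for some positive integer $\ell$. It is an immersion, because $\Delta(\xi_{-1})$ is nonzero and conserved by the flow. A conformal harmonic immersion is minimal. This proves density.

Finally, consider the ratio $\max|\varphi_x|/\min|\varphi_x|$ of such an immersion. It is unchanged by isometries of $N$, by conformal or anticonformal reparametrisations of $\mathbb C$, and by passing to coverings. It exceeds $1$ whenever
$$\partial_y|\varphi_x|^2(0)=2\langle M,[Y,X]\rangle\ne0,$$
which is an open dense condition in $\Lambda_c$.

The ratio also tends to $1$ as $\xi\to\xi^0$. Indeed, by Lemma 6, each trajectory starting near $p_0$ stays in an orbit of the compact torus generated by $(b,I)$. These orbits converge to the orbit of $p_0$, on which $|X|=|a_0|$. By density, the ratio takes infinitely many values on full minimal tori. ∎

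## References

[B] A. V. Bolsinov, Compatible Poisson brackets on Lie algebras and completeness of families of functions in involution, *Math. USSR-Izv.* 38 (1992).

[BFPP] F. E. Burstall, D. Ferus, F. Pedit, U. Pinkall, Harmonic tori in symmetric spaces and commuting Hamiltonian systems on loop algebras, *Ann. of Math.* 138 (1993).

[BK] F. E. Burstall, M. Kilian, Equivariant harmonic cylinders, arXiv:math/0507474.

[C] E. Carberry, Minimal tori in $S^3$, *Pacific J. Math.* 233 (2007).

[CM] E. Carberry, I. McIntosh, Minimal Lagrangian 2-tori in $\mathbb CP^2$ come in real families of every dimension, *J. London Math. Soc.* 69 (2004).

[CO] E. Carberry, R. Ogilvie, The space of equivariant harmonic tori in the 3-sphere, arXiv:2001.09790.

[CS] E. Carberry, M. U. Schmidt, The closure of spectral data for constant mean curvature tori in $S^3$, arXiv:1202.4517.

[DH] H. R. Dullin, H. Hanßmann, The degenerate C. Neumann system I, arXiv:1205.1834.

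[DW] J. F. Dorfmeister, P. Wang, Equivariant primitive harmonic maps into $k$-symmetric spaces, with applications to Willmore surfaces, arXiv:2406.19265.

[EKT] N. Ercolani, H. Knörrer, E. Trubowitz, Hyperelliptic curves that generate constant mean curvature tori in $\mathbb R^3$, in *Integrable Systems*, Progr. Math. 115 (1993).

[FM] H. Flaschka, D. W. McLaughlin, Canonically conjugate variables for the Korteweg–de Vries equation and the Toda lattice with periodic boundary conditions, *Progr. Theoret. Phys.* 55 (1976).

[FP] D. Ferus, F. Pedit, $S^1$-equivariant minimal tori in $S^4$ and $S^1$-equivariant Willmore tori in $S^3$, *Math. Z.* 204 (1990).

[HK] A. Henrici, T. Kappeler, Birkhoff normal form for the periodic Toda lattice, arXiv:nlin/0609045.

[HL] W.-Y. Hsiang, H. B. Lawson, Minimal submanifolds of low cohomogeneity, *J. Differential Geom.* 5 (1971).

[K] B. Kostant, Lie group representations on polynomial rings, *Amer. J. Math.* 85 (1963).

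[KMMZ] V. Kazakov, A. Marshakov, J. Minahan, K. Zarembo, Classical/quantum integrability in AdS/CFT, *JHEP* 05 (2004) 024.

[Kn] H. Knörrer, Singular fibres of the momentum mapping for integrable Hamiltonian systems, *J. reine angew. Math.* 355 (1985).

[KR] B. Kostant, S. Rallis, Orbits and representations associated with symmetric spaces, *Amer. J. Math.* 93 (1971).

[KSS] M. Kilian, M. U. Schmidt, N. Schmitt, Flows of constant mean curvature tori in the 3-sphere: the equivariant case, *J. reine angew. Math.* 707 (2015).

[RS] A. G. Reyman, M. A. Semenov-Tian-Shansky, Group-theoretical methods in the theory of finite-dimensional integrable systems, in *Dynamical Systems VII*, Springer (1994).

[Sa] P. Saksida, Nahm's equations and generalizations of the Neumann system, *Proc. London Math. Soc.* 78 (1999).

[U] K. Uhlenbeck, Equivariant harmonic maps into spheres, in *Harmonic Maps*, Lecture Notes in Math. 949 (1982).

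[Z] S. Zeng, $\mathbb R$-equivariant minimal Lagrangian surfaces in the complex quadric $Q_2$ and the complex hyperbolic quadric $Q_2^*$, arXiv:2610.09555.
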